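\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\rv}[1]{\bm{\mathsf{#1}}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\defeq}{\triangleq}
\newcommand{\dotl}{\mathrel{\dot{<}}}
\newcommand{\dotg}{\mathrel{\dot{>}}}
\newcommand{\dotgeq}{\mathrel{\dot{\geq}}}

\begin{document}

\title{Computation over Mismatched Channels:\\ A Proof by Counting Outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karamchandani, Niesen, and Diggavi proved that, for most target
functions and deterministic two-user multiple-access channels, computing
the function is essentially as costly as decoding both messages. We give
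a short, self-contained proof of this result in both its single-use and
its multiple-use form. The main observation is that a code operating
above capacity has a constant fraction fewer distinct outputs than
message pairs. Such codes realize too few functions to approximate a
typical target. The argument also removes the assumption, made in the
original multiple-use converse, that the range of the target function
grows. In particular, it covers Boolean functions.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose two users share a multiple-access channel (MAC) to a receiver
that wants a function of their messages. The receiver can always decode
both messages and then evaluate the function. When the channel happens
to perform a related operation, this separation of communication from
computation can be very wasteful. Karamchandani, Niesen, and Diggavi
\cite{knd} showed that such coincidences are rare: for deterministic
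MACs, separation is asymptotically optimal for most pairs of target
function and channel. The purpose of this paper is to derive their
result by elementary counting.

\subsection{Summary of Results}

The result of \cite{knd} consists of an achievability theorem and a
converse in each of two settings. We prove all four theorems, keeping
their numbering, and obtain explicit exponential bounds on the
exceptional fractions.

The principal simplification concerns Theorem~\ref{thm:converse}, the
converse for repeated use of a fixed channel. The proof in \cite{knd}
passes to approximating functions on reduced domains, builds a typical
set from a Huffman code, and bounds the probability of approximation by
a Chernoff estimate. It then takes union bounds over submatrices,
decoders, approximating functions, and message maps, with the size of
the typical set tuned to the range of the target function.

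Our proof follows a single quantity, the number of distinct outputs that
a pair of encoders produces. If this number is nearly the number of
message pairs, then nearly every pair has an output to itself, so the
rate is essentially at most capacity. Otherwise, the decoder's lookup
table is shorter than the table of the target function by a constant
factor, and there are too few such tables. Since nothing has to be
tuned, the proof works for every range and every vanishing probability
of error.

For a single channel use, the achievability proof in \cite{knd} combines
the K\H{o}v\'ari--S\'os--Tur\'an theorem with a tail bound for the
coupon-collector problem. We need neither: it is enough to discard the
rows of the channel matrix that contain a repeated value
(Theorem~\ref{thm:single}). For the single-use converse
(Theorem~\ref{thm:balanced}) we keep the outline of \cite{knd}, but
replace its second coupon-collector analysis by a one-line union bound.

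\subsection{Related Work}

The model and the theorems are from \cite{knd}, and we know of no later
proof of Theorems~\ref{thm:single}, \ref{thm:balanced},
or~\ref{thm:converse}. The possible gains over separation were
demonstrated by Nazer and Gastpar \cite{nazer}. A conflict between codes
achieving such gains and codes for message recovery is studied in
\cite{zhu}.

The general ideas we use are classical. Comparing the number of cheap
schemes with the number of functions goes back to Shannon's work on
circuits \cite{shannon}, and it also underlies the union bound in
\cite{knd}. In communication complexity, the hardness of most functions
was shown by Yao \cite{yao} and, allowing for errors, by Chor and
Goldreich \cite{chor}. In source coding, Ahlswede and Csisz\'ar
\cite{ac} found that computing one bit can require the rate needed for
full recovery. Simpler proofs were given by El Gamal \cite{elgamal} and,
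for a subclass of functions, by Kuzuoka and Watanabe \cite{kw}, who turn
a computation code into a code for recovery. Our converse is in a
similar spirit, but relies on counting instead of structural properties
of the function. The proof of Theorem~\ref{thm:single} is an instance of
the deletion method \cite[Chapter~3]{alon}. The random coding in
Theorem~\ref{thm:multiple} and the time-sharing step in
Theorem~\ref{thm:converse} are the standard ones from the MAC coding
theorem of Ahlswede and Liao, see \cite{cover}. We write both out for
completeness.

\subsection{Organization}

Section~\ref{sec:problem} recalls the model, Section~\ref{sec:main}
states the theorems, and Section~\ref{sec:proofs} proves them.

\section{Problem Setting and Notation}
\label{sec:problem}

We adopt the notation of \cite{knd}. Random variables are sans-serif,
vectors and matrices are bold, and $\log$ has base two. The alphabets
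$\mc{U},\mc{W},\mc{X},\mc{Y}$ have finite sizes $U,W,X,Y\geq 2$.

A \emph{target function} is a map $a\colon\mc{U}\times\mc{U}\to\mc{W}$,
and a \emph{channel} is a map $g\colon\mc{X}\times\mc{X}\to\mc{Y}$. We
identify them with their matrices $\bm{A}$ and $\bm{G}$. The channel
$\bm{G}^{\otimes n}$ applies $g$ coordinatewise to inputs of length $n$.
The \emph{identity} target function $\bm{A}_I$ is
$a(u_1,u_2)=(u_1,u_2)$.

A \emph{code} of length $n$ consists of encoders
$f_1,f_2\colon\mc{U}\to\mc{X}^n$ and a decoder
$\phi\colon\mc{Y}^n\to\mc{W}$. It \emph{realizes} the function
\begin{equation*}
    (u_1,u_2)\mapsto \phi\bigl(g^{\otimes n}(f_1(u_1),f_2(u_2))\bigr).
\end{equation*}
The messages $\msf{u}_1,\msf{u}_2$ are independent and uniform on
$\mc{U}$, so the probability of error is the fraction of message pairs
at which the realized function differs from the target.

\begin{definition}
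    We call $(\bm{A},\bm{G}^{\otimes n})$ \emph{$\delta$-feasible} if
    some code of length $n$ realizes a function differing from $\bm{A}$
    in at most $\delta U^2$ entries.
\end{definition}

We write $\rv{A}$ and $\rv{G}$ for a target function and a channel with
independent uniform entries. Probabilities involving them are therefore
fractions of all $W^{U^2}$ target functions or of all $Y^{X^2}$
channels.

A target function is \emph{reduced} if its rows are distinct and its
columns are distinct. This is a standing assumption in \cite{knd}, which
we need only in Theorem~\ref{thm:balanced}. The fraction of target
functions that are not reduced is at most $U^2W^{-U}$, so excluding them
does not affect any limiting fraction.

All limits are taken as $U\to\infty$. For a positive sequence $B(U)$,
the relations $B\dotgeq U^b$ and $B\dotg U^b$ mean that $\liminf \log
B/\log U$ is at least $b$ and greater than $b$, respectively. The
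relation $B\dotl U^b$ means that $\limsup\log B/\log U<b$, where
$b=\infty$ is allowed.

\section{Main Results}
\label{sec:main}

A code for $\bm{A}_I$ yields a code for every target function on the
same domain, with no larger probability of error. Separation is thus
essentially optimal whenever the conditions sufficient for $\bm{A}_I$
are also necessary for the target at hand.

\subsection{Single Channel Use ($n=1$)}

Here no errors are allowed, and the sizes $W,X,Y$ may depend on $U$.

\begin{theorem}
    \label{thm:single}
    If $X\geq 2U$, then
    \begin{equation}
        \label{eq:single}
        \Pp\bigl((\bm{A}_I,\rv{G})\text{ is not $0$-feasible}\bigr)
        \leq (8U^3/Y)^U.
    \end{equation}
    In particular, if $X\dotg U$ and $Y\dotg U^3$, the fraction of
    channels over which $\bm{A}_I$ is $0$-feasible tends to one.
\end{theorem}

The proof is in Section~\ref{sec:proof_single}. The exponent three
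cannot be lowered for any target in the following class.

\begin{definition}
    Let $0<c\leq 1/2$. A target function is \emph{$c$-balanced} if
    $\mc{W}$ can be split into two disjoint parts $\mc{W}_1,\mc{W}_2$
    whose preimages each contain at least $cU^2$ message pairs.
\end{definition}

\begin{theorem}
    \label{thm:balanced}
    If $\bm{A}$ is reduced and $c$-balanced, then
    \begin{equation}
        \label{eq:balanced}
        \Pp\bigl((\bm{A},\rv{G})\text{ is $0$-feasible}\bigr)
        \leq 2X^{2U}\exp\bigl(-\tfrac13\min\{cU^2,\,c^2U^4/Y\}\bigr).
    \end{equation}
    In particular, if $c$ is fixed, $X\dotl U^\infty$, and $Y\dotl U^3$,
    the fraction of channels over which $\bm{A}$ is $0$-feasible tends
    to zero.
\end{theorem}

The proof is in Section~\ref{sec:proof_balanced}. The theorem applies to
most targets. Indeed, if $\card{\mc{W}_1}=\lfloor W/2\rfloor$, the
entries of $\rv{A}$ fall in $\mc{W}_1$ independently with a probability
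in $[1/3,1/2]$. Hence $\rv{A}$ is $1/4$-balanced except with
exponentially small probability.

\subsection{Multiple Channel Uses ($n\geq 1$)}

Now the channel $\bm{G}$ is fixed and the cost is the length $n$. Call a
distribution of $(\msf{q},\msf{x}_1,\msf{x}_2,\msf{y})$
\emph{admissible} if $\msf{q}$ takes finitely many values, the inputs
$\msf{x}_1,\msf{x}_2$ are independent given $\msf{q}$, and
$\msf{y}=g(\msf{x}_1,\msf{x}_2)$. The performance of separation is given
by the direct part of the MAC coding theorem.

\begin{theorem}
    \label{thm:multiple}
    Fix $\bm{G}$, an admissible distribution, and $\delta>0$. If
    \begin{equation}
        \label{eq:sufficient}
        2^{n(U)H(\msf{y}|\msf{q})}\dotg U^2,
        \qquad
        2^{n(U)H(\msf{y}|\msf{x}_i,\msf{q})}\dotg U \quad (i=1,2),
    \end{equation}
    then $(\bm{A}_I,\bm{G}^{\otimes n(U)})$ is $\delta$-feasible for all
    large $U$.
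\end{theorem}

The proof is recalled in Section~\ref{sec:proof_multiple}. For the
converse, define the symmetric capacity
\begin{equation}
    \label{eq:R}
    R\defeq\max\,\min\bigl\{\tfrac12H(\msf{y}|\msf{q}),\,
    H(\msf{y}|\msf{x}_1,\msf{q}),\,H(\msf{y}|\msf{x}_2,\msf{q})\bigr\},
\end{equation}
where the maximum is over admissible distributions. It is attained
because the entropy triples with constant $\msf{q}$ form a compact
subset of $\mathbb{R}^3$, and those with general $\msf{q}$ form its
convex hull.

\begin{theorem}
    \label{thm:converse}
    Fix $\bm{G}$, let $W=W(U)\geq 2$ be arbitrary, and let
    $\delta=\delta(U)\to0$. For each $\varepsilon\in(0,1/4)$ and all
    large $U$, every $n$ with
    \begin{equation}
        \label{eq:short}
        nR\leq(1-4\varepsilon)\log U
    \end{equation}
    satisfies
    \begin{equation}
        \label{eq:fraction}
        \Pp\bigl((\rv{A},\bm{G}^{\otimes n})\text{ is $\delta$-feasible}\bigr)
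        \leq W^{-\varepsilon U^2/2}.
    \end{equation}
    In particular, if the fraction of target functions that are
    $\delta$-feasible over $\bm{G}^{\otimes n(U)}$ has a positive lower
    limit, then some admissible distribution, not depending on $U$,
    satisfies
    \begin{equation}
        \label{eq:necessary}
        2^{n(U)H(\msf{y}|\msf{q})}\dotgeq U^2,
        \qquad
        2^{n(U)H(\msf{y}|\msf{x}_i,\msf{q})}\dotgeq U \quad (i=1,2).
    \end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof_converse}. In \cite{knd}, the
conclusion \eqref{eq:necessary} is obtained when $W\to\infty$ and
$0<\delta\leq 1/(2\ln W)$. These assumptions force $\delta\to0$, so that
result is a special case of Theorem~\ref{thm:converse}.

\begin{example}
    The binary adder channel $g(x_1,x_2)=x_1+x_2\in\{0,1,2\}$ has
    $R=3/4$. Computing a typical Boolean function over it with vanishing
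    error therefore takes $(4/3-o(1))\log U$ channel uses, as many as
    decoding both messages. The corresponding example in \cite{knd} has
    $W=\log U$.
\end{example}

\section{Proofs}
\label{sec:proofs}

The four proofs are independent of one another.

\subsection{Preliminaries}

We use two standard estimates for binomial coefficients:
$\binom{N}{k}\leq(eN/k)^k$ for $1\leq k\leq N$, and $\sum_{k\leq\delta
N}\binom{N}{k}\leq2^{h(\delta)N}$ for $0\leq\delta\leq1/2$, where $h$ is
the binary entropy function.

\subsection{Proof of Theorem~\ref{thm:single}}
\label{sec:proof_single}

Fix $2U$ rows and $U$ columns of $\rv{G}$, and read the entries of this
block one at a time, row by row. Call a row \emph{bad} if one of its
entries equals an entry read earlier, in the same or a previous row. The
entries in the remaining rows are all different. If at least $U$ rows
remain, then $U$ of them together with the $U$ columns form a zero-error
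code for $\bm{A}_I$.

A row has $U$ entries, each preceded by fewer than $2U^2$ others. Given
all previous rows, it is thus bad with probability at most $2U^3/Y$. The
probability that some $U$ rows are all bad is consequently at most
\begin{equation*}
    \binom{2U}{U}(2U^3/Y)^U\leq(8U^3/Y)^U.
\end{equation*}
This proves \eqref{eq:single}. If $X\dotg U$ and $Y\dotg U^3$, then
$X\geq2U$ eventually and $8U^3/Y\to0$. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:balanced}}
\label{sec:proof_balanced}

Since $\bm{A}$ is reduced, a zero-error code must have injective
encoders. Fix one of the at most $X^{2U}$ pairs of injective encoders.
The outputs of $\rv{G}$ at the $U^2$ message pairs are then independent
and uniform on $\mc{Y}$. Let $m\defeq\lceil cU^2\rceil$, select $m$
message pairs from $a^{-1}(\mc{W}_i)$ for $i=1,2$, and let $\mc{S}_i$ be
the set of their outputs. A zero-error decoder can exist only if
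$\mc{S}_1$ and $\mc{S}_2$ are disjoint.

Put $t\defeq\min\{m,Y\}/3$ and $k\defeq\lfloor t\rfloor$. The event
$\card{\mc{S}_1}\leq t$ is impossible if $k=0$. Otherwise, it places
$\mc{S}_1$ inside some $k$-element subset of $\mc{Y}$, so that
\begin{equation*}
    \Pp(\card{\mc{S}_1}\leq t)
    \leq\binom{Y}{k}(k/Y)^m
    \leq e^k(k/Y)^{m-k}
    \leq e^{2k-m}
    \leq e^{-m/3},
\end{equation*}
using $k/Y<1/e$ and $k\leq m/3$. Given any $\mc{S}_1$ with more than $t$
elements, $\mc{S}_2$ avoids it with probability at most $(1-t/Y)^m\leq
e^{-mt/Y}$. Therefore
\begin{equation*}
    \Pp(\mc{S}_1\cap\mc{S}_2=\emptyset)
    \leq e^{-m/3}+e^{-mt/Y}
    \leq2\exp\bigl(-\tfrac13\min\{m,\,m^2/Y\}\bigr).
\end{equation*}
Summing over the encoders gives \eqref{eq:balanced}.

If $Y\dotl U^3$, the minimum in \eqref{eq:balanced} is eventually at
least $c^2U^{1+\gamma}$ for some $\gamma>0$. If also $X\dotl U^\infty$,
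then $X^{2U}=2^{O(U\log U)}$, and the bound tends to zero.
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:multiple}}
\label{sec:proof_multiple}

Draw $\rv{q}=(\msf{q}[1],\ldots,\msf{q}[n])$ i.i.d.\ from $p(q)$. Given
$\rv{q}$, draw all symbols of all codewords independently, using
$p(x_i|\msf{q}[j])$ for user $i$ at time $j$. Fix a message pair, with
codewords $\rv{x}_1,\rv{x}_2$ and output $\rv{y}$. Any other pair shares
its first message, its second message, or neither. Given
$\rv{q},\rv{x}_1,\rv{x}_2$, the probability that some other pair also
produces $\rv{y}$ is thus at most
\begin{equation}
    \label{eq:collision}
    U\,p(\rv{y}|\rv{x}_1,\rv{q})+U\,p(\rv{y}|\rv{x}_2,\rv{q})
    +U^2\,p(\rv{y}|\rv{q}),
\end{equation}
where each $p$ is a product over the $n$ coordinates.

By \eqref{eq:sufficient}, the three entropies are positive and
$n\to\infty$. By the weak law of large numbers, $-\frac1n\log p$
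converges in probability to the corresponding entropy in each of the
three terms. Hence, again by \eqref{eq:sufficient}, the sum
\eqref{eq:collision} tends to zero in probability. By bounded
convergence, a decoder that returns any message pair consistent with the
output has vanishing error on average over the codes. Some code is at
least as good as this average. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:converse}}
\label{sec:proof_converse}

Let $n$ satisfy \eqref{eq:short}. We first show that every pair of
encoders produces at most $(1-\varepsilon)U^2$ distinct outputs, and
then count the functions that codes can realize.

\subsubsection{Counting outputs}

Fix the encoders, and write the number of distinct output vectors as
$M=(1-\eta)U^2$ with $\eta\geq0$. Suppose $S$ of these outputs come from
exactly one message pair. Each of the others comes from at least two, so
$U^2\geq S+2(M-S)$, that is, $S\geq(1-2\eta)U^2$.

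Let $\rv{x}_i\defeq f_i(\msf{u}_i)$, and let $\rv{y}$ be the resulting
output vector. Each of the $S$ outputs has probability $U^{-2}$ and
contributes $U^{-2}\log U^2$ to $H(\rv{y})$. Since also
$H(\rv{x}_i)\leq\log U$, we get
\begin{equation*}
    H(\rv{y})\geq(2-4\eta)\log U,
    \qquad
    H(\rv{y}|\rv{x}_i)\geq H(\rv{y})-H(\rv{x}_i)\geq(1-4\eta)\log U.
\end{equation*}
Take $\msf{q}$ uniform on $\{1,\ldots,n\}$ and independent of the
messages, and let $\msf{x}_1,\msf{x}_2,\msf{y}$ be the inputs and the
output at time $\msf{q}$. Their distribution is admissible because the
messages are independent. Moreover,
\begin{equation*}
    H(\rv{y})\leq\sum_{j=1}^nH(\msf{y}[j])=nH(\msf{y}|\msf{q}),
    \qquad
    H(\rv{y}|\rv{x}_i)\leq\sum_{j=1}^nH(\msf{y}[j]\,|\,\msf{x}_i[j])
    =nH(\msf{y}|\msf{x}_i,\msf{q}).
\end{equation*}
The last two displays and \eqref{eq:R} give $nR\geq(1-4\eta)\log U$.
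Comparing with \eqref{eq:short} yields $\eta\geq\varepsilon$, as
claimed.

\subsubsection{Counting functions}

Suppose $R>0$. Then $n\leq(\log U)/R$, so there are
$X^{2nU}=2^{O(U\log U)}$ pairs of encoders. For each pair, the realized
function is determined by the values of the decoder on the at most
$(1-\varepsilon)U^2$ outputs that occur. The number of functions
realized by codes of length $n$ is therefore at most
\begin{equation}
    \label{eq:count}
    W^{(1-\varepsilon+o(1))U^2},
\end{equation}
where the $o(1)$ term does not depend on $n$. If instead $R=0$, then
independent uniform inputs give $H(\msf{y}|\msf{x}_i)=0$ for some $i$,
so $g$ depends on $x_i$ alone. Every realized function then depends on
$u_i$ alone. There are only $W^U$ such functions, and the bound
\eqref{eq:count} holds again.

A $\delta$-feasible target is obtained by changing at most $\delta U^2$
entries of a realized function. Since $\delta\to0$, the number of ways
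to do so is, for large $U$, at most $2^{h(\delta)U^2}W^{\delta
U^2}=W^{o(U^2)}$. Multiplying by \eqref{eq:count} and dividing by the
number $W^{U^2}$ of all targets gives
\begin{equation*}
    \Pp\bigl((\rv{A},\bm{G}^{\otimes n})\text{ is $\delta$-feasible}\bigr)
    \leq W^{-(\varepsilon-o(1))U^2},
\end{equation*}
which proves \eqref{eq:fraction}.

Finally, suppose this probability has a positive lower limit for
$n=n(U)$. Then, for every $\varepsilon$, condition \eqref{eq:short}
fails for all large $U$. Thus $\liminf n(U)R/\log U\geq1$, and any
distribution attaining the maximum in \eqref{eq:R} satisfies
\eqref{eq:necessary}. \hfill\IEEEQED

\begin{thebibliography}{11}

\bibitem{knd}
N.~Karamchandani, U.~Niesen, and S.~Diggavi, ``Computation over
mismatched channels,'' arXiv:1204.5059, 2012.

\bibitem{nazer}
B.~Nazer and M.~Gastpar, ``Computation over multiple-access channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~53, pp.~3498--3516, 2007.

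\bibitem{zhu}
J.~Zhu, S.~H. Lim, and M.~Gastpar, ``Communication versus computation:
Duality for multiple access channels and source coding,''
arXiv:1707.08621, 2017.

\bibitem{shannon}
C.~E. Shannon, ``The synthesis of two-terminal switching circuits,''
\emph{Bell Syst. Tech. J.}, vol.~28, 1949.

\bibitem{yao}
A.~C. Yao, ``Some complexity questions related to distributive
computing,'' in \emph{Proc. ACM STOC}, 1979.

\bibitem{chor}
B.~Chor and O.~Goldreich, ``Unbiased bits from sources of weak
randomness and probabilistic communication complexity,'' \emph{SIAM J.
Comput.}, vol.~17, 1988.

\bibitem{ac}
R.~Ahlswede and I.~Csisz\'ar, ``To get a bit of information may be as
hard as to get full information,'' \emph{IEEE Trans. Inf. Theory},
vol.~27, 1981.

\bibitem{elgamal}
A.~El~Gamal, ``A simple proof of the Ahlswede--Csisz\'ar one-bit
theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.

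\bibitem{kw}
S.~Kuzuoka and S.~Watanabe, ``On distributed computing for functions
with certain structures,'' arXiv:1602.08204, 2016.

\bibitem{alon}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 3rd~ed.
Wiley, 2008.

\bibitem{cover}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}.
Wiley, 1991.

\end{thebibliography}

\end{document}
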